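# Rémy's algorithm beyond binary trees: local growth of conditioned Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Galton–Watson trees conditioned on their size can be grown by bounded local operations, for every bounded critical offspring distribution and for a broad class of unbounded ones with exponential tails. The law at each size is exact, and each step alters the tree at a single place. This answers a question of Peköz, Röllin and Ross for these classes, without log-concavity or explicit enumeration formulas. For bounded offspring distributions we also construct a growth process, with a bounded number of operations per step, whose rescaled height functions converge almost surely to a Brownian excursion.

*MSC.* Primary 60J80, 60C05; secondary 05C05, 60F15.

*Keywords.* Galton–Watson trees, Rémy's algorithm, coupling, continuum random tree.

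## 1. Introduction

The algorithm of Rémy (1985) builds uniform binary trees of all sizes on one probability space by repeating a single local step. It underlies the urn embeddings of Peköz, Röllin and Ross (2016) and the almost sure limit theorems of Marchal (2003) and Curien and Haas (2013). It rests on a first-order recurrence for the Catalan numbers, which has no counterpart for most families of trees. Moreover, Janson (2006) showed that a conditioned Galton–Watson tree cannot in general be grown by adding leaves.

Peköz, Röllin and Ross (2016, Section 2.2) noticed that, on plane trees, Rémy's step does one of two things: it attaches a leaf or it cuts a vertex in two. They asked whether local operations of this kind can grow conditioned Galton–Watson trees for further offspring distributions. We prove that they can for all bounded distributions and many unbounded ones (Theorem 1.3). In the bounded case we also recover the almost sure convergence of Rémy's algorithm (Theorem 1.7). Both results come from a coupling theorem for binary trees with types (Theorem 1.9).

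We now describe the operations and state the results.

### 1.1. Trees and local operations

Let $\xi$ have law $(p_k)_{k\ge0}$, with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $d$ be the greatest common divisor of its support. All congruences are modulo $d$. Call $n$ *admissible* if the Galton–Watson plane tree has $n$ vertices with positive probability, and let $T_n$ be the tree conditioned on this event. All large $n\equiv1$ are admissible.

**Definition 1.1 (Elementary operations).** Let a vertex $z$ have children $z_1,\dots,z_k$, and let $0\le i\le k$. To *attach* is to give $z$ a new leaf child after its first $i$ children. To *cut* is to detach $z_{i+1},\dots,z_k$, with their descendants, and hang them in order from a new last child of $z$.

We use the usual encoding of a plane tree $t$ with $n$ vertices by a binary tree $B(t)$ with $n$ leaves. A single vertex is encoded by a leaf $\bullet$. Otherwise $B(t)=(B(t'),B(t''))$, where $t'$ is the subtree of the first child of the root and $t''$ is the rest of $t$. A subtree $\tau$ of $B(t)$ thus represents a vertex together with a final segment of its children and their descendants. The Rémy steps $\tau\mapsto(\bullet,\tau)$ and $\tau\mapsto(\tau,\bullet)$ are an attachment and a cut.

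The size of a binary tree is its number of leaves. A *context* $\kappa$ is a binary tree in which one leaf is a hole $\circ$. We write $|\kappa|$ for the number of other leaves, and $\kappa[\tau]$ for the result of putting $\tau$ in the hole.

**Definition 1.2 (Local move).** A *$K$-local move* replaces one subtree $\kappa[\tau]$ of a binary tree by $\kappa'[\tau]$, where $|\kappa|,|\kappa'|\le K$. Its *reach* is the size of $\kappa[\tau]$. It acts on plane trees through $B$.

A $K$-local move therefore undoes at most $K$ elementary operations and then performs at most $K$, all at one place.

### 1.2. Growth by local moves

We consider two classes of offspring distributions:

- **(A)** $\xi$ is bounded.
- **(B)** $p_d>0$ and $\sup_j\mathbb E[\xi-j\mid\xi\ge j]<\infty$, the supremum being over $j$ with $\mathbb P[\xi\ge j]>0$.

Class (B) contains the log-concave distributions, and every distribution with $p_1>0$ and $\limsup p_{k+1}/p_k<1$.

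**Theorem 1.3.** *Assume (A) or (B). There are a constant $K$ and a Markov chain, indexed by the admissible sizes, whose state at time $n$ has the law of $T_n$ and each of whose steps is almost surely a single $K$-local move.*

**Remark 1.4.** Growth by adding leaves only is known for the trees of Luczak and Winkler (2004), which include binomial offspring, and for Poisson offspring [Lyons, Peled and Schramm (2008)]. The closest earlier result is that of Fleurat (2024), who extended this to all distributions that are log-concave on an arithmetic progression. His conclusion is stronger than ours on that class, but Janson's example, which satisfies (A), shows that it fails in general.

Other relatives of Rémy's algorithm exploit explicit formulas. Marchal (2008) treats a particular heavy-tailed family, indexed by the number of leaves. Bacher, Bodini and Jacquot (2017) sample unary–binary trees by grafting with rejection. Marckert (2021) and Addario-Berry et al. (2023) grow trees of fixed arity and trees with given degrees by steps that also rearrange the existing tree.

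Inverse operations cannot be avoided, and some regularity of the tail is needed, however light the tail may be.

**Proposition 1.5.**

(i) *If the support of $\xi$ is $\{0,5,7\}$, then $T_{n+1}$ cannot be obtained from $T_n$ by attachments and cuts alone.*

(ii) *If the support is $\{0,1,2,4,8,\dots\}$, then every coupling of $T_{2^j}$ and $T_{2^j+1}$ requires, with positive probability, at least $j-1$ elementary operations or inverses.*

**Remark 1.6.** We do not characterize the distributions for which Theorem 1.3 holds. In particular, power-law tails and unbounded distributions with $p_d=0$ are not covered.

### 1.3. Application to almost sure convergence

Let $H_n(0),\dots,H_n(n-1)$ be the depths of the vertices of $T_n$ in depth-first order, and put
$$\eta_n(x)=n^{-1/2}H_n(\lfloor(n-1)x\rfloor),\qquad 0\le x\le1 .$$
Along admissible sizes, $\eta_n$ converges in distribution for the uniform norm to $(2/\sigma)\mathbf e$, where $\mathbf e$ is a standard Brownian excursion [Aldous (1993), Marckert and Mokkadem (2003)].

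**Theorem 1.7.** *Assume (A). There are a constant $K$, a Markov chain $(T_n)$ with the conditioned Galton–Watson marginals, and a standard Brownian excursion $\mathbf e$ on the same probability space, such that almost surely:*

(i) *each step consists of at most $K$ elementary operations or inverses;*

(ii) $\sup_x|\eta_n(x)-(2/\sigma)\mathbf e(x)|=O(n^{-1/50})$.

*In particular, $n^{-1/2}T_n$ converges almost surely, in the Gromov–Hausdorff sense, to the continuum random tree coded by $(2/\sigma)\mathbf e$.*

**Remark 1.8.** This extends the almost sure convergence of Marchal (2003) and Curien and Haas (2013) for binary trees. Unlike in Theorem 1.3, a step may act at several places. We have not tried to optimize the exponent.

### 1.4. A general coupling result for binary trees with types

Give the root of a binary tree a *type* $\alpha\in\{0,1,\dots\}$. The left and right children of a node of type $\gamma$ have types $0$ and $\gamma+1$. A leaf of type $\gamma$ has weight $p_\gamma$. The weight $w$ of a tree or context is the product of the weights of its leaves, the hole excluded.

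Let $b_\alpha(n)$ be the total weight of trees with root type $\alpha$ and size $n$, and let $P_{\alpha,n}$ be the corresponding probability law. Then $B(T_n)\sim P_{0,n}$. Write $\bar p_j=\mathbb P[\xi\ge j]$, and call $\alpha$ *live* if $\bar p_{\alpha+1}>0$.

**Theorem 1.9.** *Assume (A) or (B). There are constants $m_0$ and $K$ with the following property. For every live $\alpha$ and every $n\ge m_0$ with $n\equiv1-\alpha$, the laws $P_{\alpha,n}$ and $P_{\alpha,n+d}$ can be coupled by one $K$-local move. For all $s\ge1$, the reach of this move is at least $s$ with probability at most $K/s$.*

**Remark 1.10.** The idea of choosing recursively which subtree to grow, using a flow between laws of subtree sizes, is due to Luczak and Winkler (2004) and is developed in Fleurat (2024). In general the required flow is negative, or has to pass through sizes that do not occur. We explore the top of the tree until a fixed large number of leaves has been seen. Asymptotics then force the flow to have the correct sign, except in a bounded region where we can redraw the explored part.

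In Section 2 we deduce Theorem 1.3, prove Proposition 1.5 and record the asymptotics we need. Section 3 proves Theorem 1.7. Section 4 proves Theorem 1.9 and does not use Section 3. Unless indicated otherwise, constants depend only on the law of $\xi$.

## 2. Plane trees: Proof of Theorem 1.3 and Proposition 1.5

**Proof of Theorem 1.3.** For $n\ge m_0$, use the coupling of Theorem 1.9 with $\alpha=0$ as the transition kernel. At the finitely many smaller sizes, draw the next tree independently. This is a $K$-local move, with $\tau=\bullet$, once $K$ is large. ∎

**Proof of Proposition 1.5.** (i) Each operation adds one vertex, so exactly one would be used. An attachment changes an outdegree from $k$ to $k+1$. A cut replaces $k$ by two outdegrees with sum $k+1$. Neither is possible within $\{0,5,7\}$.

(ii) With positive probability $T_{2^j+1}$ is a star. The outdegrees of $T_{2^j}$ sum to $2^j-1$, so at least $j$ of them are nonzero. An operation changes the number of nonzero outdegrees by at most one. ∎

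Let $\varphi(x)=\mathbb Ex^\xi$ and $F(z)=\sum_n b_0(n)z^n$, so that $F=z\varphi(F)$. Under (A) or (B), Markov's inequality gives an integer $A_0$ with $\bar p_{j+A_0}\le\bar p_j/2$ for all $j$. Hence
$$\bar p_{j+k}\le Ce^{-ck}\bar p_j\qquad(j,k\ge0).\tag{2.1}$$

The next lemma is standard, but we need it uniformly in $g$.

**Lemma 2.1.** *Let $g(x)=\sum_{k\ge1}g_kx^k$ be a probability generating function with $g_k\le Ae^{-k/A}$, supported on $k\equiv r$. Then $[z^n]g(F(z))$ vanishes unless $n\equiv r$, and on that class*
$$[z^n]g(F(z))=n^{-3/2}\bigl(c_g+c_g'/n+O(n^{-2})\bigr).$$
*Here $c_g>0$, and $c_g$, $1/c_g$, $|c_g'|$ and the implied constant are bounded in terms of $A$ and the law of $\xi$.*

*Proof.* Put $\psi(\theta)=e^{-i\theta}\varphi(e^{i\theta})$. By Lagrange inversion the coefficient equals
$$\frac1{2\pi n}\int_{-\pi}^{\pi}e^{i\theta}g'(e^{i\theta})\psi(\theta)^n\,d\theta .$$
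Shifting $\theta$ by $2\pi/d$ multiplies the integrand by $e^{2\pi i(r-n)/d}$. So the integral vanishes unless $n\equiv r$, and is then $d$ times the integral over $|\theta|\le\pi/d$.

On this interval $|\psi(\theta)|\le e^{-c\theta^2}$, and near zero $\log\psi(\theta)=-\sigma^2\theta^2/2+O(\theta^3)$. Substitute $\theta=y/\sqrt n$ and expand in powers of $n^{-1/2}$. The terms of orders $n^{-1/2}$ and $n^{-3/2}$ are odd in $y$ and integrate to zero. The remainder involves only finitely many derivatives of $g$ on the unit circle, and these are bounded in terms of $A$. Finally, $c_g=dg'(1)/(\sigma\sqrt{2\pi})$ and $g'(1)\ge1$. ∎

For live $\alpha$, let $g_\alpha(x)=\sum_{k\ge1}p_{\alpha+k}x^k/\bar p_{\alpha+1}$ and $\hat b_\alpha(n)=[z^{n-1}]g_\alpha(F)$. Then $b_\alpha(n)=\bar p_{\alpha+1}\hat b_\alpha(n)$ for $n\ge2$, and $b_\alpha(n)=0$ unless $n\equiv1-\alpha$.

By (2.1) and Lemma 2.1 there is $m_0\ge2$ such that, uniformly over live $\alpha$ and over $n\ge m_0$ in this class,
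$$\hat b_\alpha(n)\asymp n^{-3/2},\qquad \log\frac{b_\alpha(n+d)}{b_\alpha(n)}=-\frac{3d}{2n}+O(n^{-2}).\tag{2.2}$$

## 3. Almost sure convergence: Proof of Theorem 1.7

Let $D\ge2$ be the largest value of $\xi$. We imitate two features of Rémy's algorithm: subtrees grow in proportion to their sizes, and edges are subdivided at a constant rate. Theorem 1.9 repairs the resulting errors in the law.

### 3.1. Frames

For $0\le k\le D$, a *$k$-frame* is a root with $\ell\ge k$ ordered child positions, of which $k$ are holes and the others carry plane trees. Its size is its number of vertices. Its weight is $p_\ell$ times the Galton–Watson probabilities of these trees. A $0$-frame is simply a tree.

A frame is *generic* if it is chosen proportionally to weight among the $k$-frames of its size. Let $a_k(n)$ be the total weight of these frames; thus $a_0=b_0$. Every $D$-frame of positive weight has size $1$. For $k<D$,
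$$\sum_na_k(n)z^n=z\sum_\ell\binom{\ell+k}{k}p_{\ell+k}F^\ell .$$
By Lemma 2.1, $a_k$ is supported on $n\equiv1-k$, and there is $m_1\ge2$ such that for $n\ge m_1$ in this class
$$a_k(n)\asymp n^{-3/2},\qquad \frac{a_k(n+d)}{a_k(n)}=1-\frac{3d}{2n}+O(n^{-2}).\tag{3.1}$$

To *split* a generic $k$-frame of size $n\ge2$, choose a uniform non-root vertex and remove the child subtree containing it. This leaves a $(k+1)$-frame of size $u$ and a tree of size $r=n-u$, where $(u,r)$ has law
$$\pi_{k,n}(u,r)=\frac{(k+1)\,a_{k+1}(u)\,r\,a_0(r)}{(n-1)\,a_k(n)} .$$
Given $(u,r)$, the two parts and the index of the new hole are independent, the parts are generic, and the index is uniform. Conversely, gluing a triple with this law gives a generic $k$-frame.

**Lemma 3.1.** *There are constants $n_1>m_1$ and $M$ such that, for $k<D$ and $n\ge n_1$ with $n\equiv1-k$, the following two stages carry $\pi_{k,n}$ to $\pi_{k,n+d}$.*

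*Main stage. If $k=0$, then with probability $d/(2n)$, independently of $(u,r)$, make an* insertion: *go to $(u_0,n+d-u_0)$, where $u_0$ is the least size with $a_1(u_0)>0$. In all other cases go to $(u+d,r)$ with probability $\theta$, and to $(u,r+d)$ with probability $1-\theta$. Here $\theta=0$ if $u<m_1$, $\theta=1$ if $r<m_1$, and $\theta=u/n$ otherwise.*

*Correction. From the pair $(u,r)$ just reached, move a distance at most $M$, by a rule depending only on that pair. The probability of moving is at most $M\sqrt{u\wedge r}/n$ if $k=0$, and at most $M(u\wedge r)/n$ if $k\ge1$.*

*Proof.* If $k=D-1$, then $u=1$ and no correction is needed. Let $k\le D-2$. Write $\pi=\pi_{k,n+d}$, and let $\nu$ be the law after the main stage. It is carried by the support of $\pi$, on which
$$\pi(u,r)\asymp u^{-3/2}r^{-1/2}n^{1/2}.\tag{3.2}$$
Order this support by $u$. Consecutive points are a bounded distance apart and have comparable masses.

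Put $\varepsilon=d/(2n)$ if $k=0$, and $\varepsilon=0$ otherwise. If $u,r\ge m_1+d$, then (3.1) gives
$$\begin{aligned}\frac{\nu(u,r)}{\pi(u,r)}&=(1-\varepsilon)\Bigl(1-\frac d{2n}+O(n^{-2})\Bigr)\frac{(u+\frac d2)+(r-\frac d2)+O(\frac1{u\wedge r})}{n}\\&=(1-\varepsilon)\Bigl(1+\frac d{2n}\Bigr)+O\Bigl(\frac1{n(u\wedge r)}\Bigr).\end{aligned}$$
At the remaining points $u\wedge r$ is bounded, and the ratio is $1+O(1/n)$ directly from (3.1) and the choice of $\theta$. Thus $|\nu-\pi|\le C\pi/(n(u\wedge r))$ if $k=0$, and $|\nu-\pi|\le C\pi/n$ if $k\ge1$.

Let $G(u,r)$ be the sum of $\nu-\pi$ over the points after $(u,r)$. By (3.2), if $k=0$, then $|G|\le C(u^{-3/2}n^{-1}+n^{-2})$ for $u\le r$, and $|G|\le Cn^{-2}$ for $u>r$. If $k\ge1$, the corresponding bounds are $Cu^{-1/2}n^{-1}$ and $Cr^{1/2}n^{-2}$. Hence
$$|G|\le C\pi\,\frac{\sqrt{u\wedge r}}n\quad(k=0),\qquad |G|\le C\pi\,\frac{u\wedge r}n\quad(k\ge1).\tag{3.3}$$

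Interpolate linearly from $\nu$ to $\pi$ in $M'$ rounds. In each round, transfer mass $|G|/M'$ between each point and its successor, in the direction dictated by the sign of $G$. All intermediate laws are comparable to $\pi$, and $|G|\le C\pi$, so the transfers are possible when $M'$ is a large constant. The total displacement is bounded, and (3.3) bounds the probability of moving. ∎

### 3.2. The growth algorithm

A *replacement* is either a $K$-local move or the redrawing of a frame of bounded size. A redrawing keeps the root, and keeps whatever hangs in the holes in the same order. Its reach is the size of the frame. Each replacement consists of boundedly many elementary operations and inverses.

Vertices outside the replaced part keep their identity; for a local move, that part is the final segment of children, with descendants, described in Section 1.1. So a vertex whose subtree is larger than the reach is kept, together with its ancestors. Its depth is unchanged, and its subtree size and depth-first position change by a bounded amount.

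**Lemma 3.2 (Resizing).** *For every $A$ there is $K_A$ with the following property. If $a_k(n),a_k(n')>0$ and $|n-n'|\le A$, then generic $k$-frames of sizes $n$ and $n'$ can be coupled by at most $K_A$ replacements. The probability that one of these has reach at least $s$ is at most $K_A/s$.*

*Proof.* The property is preserved by reversing a coupling and by composing boundedly many couplings. Frames of bounded size can be redrawn. So we may take $n$ large and $n'=n+d$. The case $k=0$ is Theorem 1.9. For $1\le k<D$ use downward induction on $k$: split the frame, move the pair of sizes by Lemma 3.1, resize both parts, and glue them using the same hole. Given the sizes, the parts being resized are generic. ∎

The following procedure acts on a tree of admissible size $m\ge m_1$.

1. If $m<n_1$, resize the tree to size $m+d$ and stop. Otherwise split it, and move the pair of sizes by Lemma 3.1 with $k=0$.
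2. If the main stage was an insertion and the final pair is $(u',r')$, ignore the split. Resize the whole tree to size $r'$, hang it in an independent generic $1$-frame of the bounded size $u'$, and stop.
3. Otherwise, if a correction occurred, resize both parts and stop. If none occurred and the tree part is to gain $d$ vertices, apply the procedure to that part.
4. In the remaining case the $1$-frame is to gain $d$ vertices. If its size is below $n_1$, resize it and stop. If not, split it and use Lemma 3.1 with $k=1$. If no correction occurs and the new tree part is to gain $d$ vertices, apply the procedure to that tree. Otherwise resize both parts and stop.

Every decision depends only on sizes and fresh randomness, and the insertion is independent of the tree. Induction on $m$ therefore shows that a generic tree of size $m$ becomes a generic tree of size $m+d$.

Iterating the procedure, after finitely many initial redrawings, defines our chain $(T_n)$. The tree is modified only when the procedure stops, so Theorem 1.7(i) holds.

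The roots of the trees to which the procedure is successively applied form a path, which we call the *descent*. For a vertex $v$, let $m(v)$ be the size of its subtree. Let $\mu_2(v)$ and $\mu_3(v)$ be the second and third largest sizes of its child subtrees, taken to be zero if absent. Fix $s\in[n_1,n]$, call $v$ *large* if $m(v)\ge s$, and put
$$\Delta_n=\frac1n\sum_{v\text{ large}}\bigl(1+\sqrt{\mu_2(v)}+\mu_3(v)\bigr).$$

**Lemma 3.3.** *Given $T_n$, the descent can be coupled with the path from the root to a uniform vertex so that, except with probability $C\Delta_n$, both reach a vertex that is not large and they agree up to and including the first such vertex. Moreover, $\mathbb E\Delta_n\le Cs^{-1/2}\log n$.*

*Proof.* Let $v$ be large, with $m(v)=m$ and child subtrees of sizes $\ell_1,\ell_2,\dots$. Consider a simplified rule. Choose child $a$ with probability $\ell_a/(m-1)$, and go there with probability $\ell_a/m$. Otherwise go to a child $b\ne a$ with probability $\ell_b/(m-\ell_a-1)$, stopping if there is none. This rule leads to child $b$ with probability $\ell_b/m+O(1/m)$.

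The descent departs from this rule in three ways.

- Insertions, the boundary values of $\theta$ in Step 1, and small frames in Step 4 have total probability $O(1/m)$.
- A correction in Step 3 has probability $O((1+\sqrt{\mu_2})/m)$.
- A given pair $(a,b)$ occurs in Step 4 with probability $O(\ell_a\ell_b/m^2)$. The procedure then stops with probability $O((m-\ell_a-\ell_b)/(m-\ell_a))$.

Now $m-\ell_a-\ell_b=1+\sum_{c\ne a,b}\ell_c$, and
$$\frac{\ell_a\ell_b\ell_c}{m^2(m-\ell_a)}\le\frac{\min(\ell_a,\ell_b,\ell_c)}m .$$
So the third contribution is $O((1+\mu_3)/m)$. The path to a uniform vertex visits $v$ with probability $m/n$, then moves to child $b$ with probability $\ell_b/m$ and stops with probability $1/m$. A step-by-step maximal coupling proves the first assertion.

In a generic tree of size $m$, the largest child subtree has size at least $(m-1)/D$, and hence weight $O(a_0(m))$. Summing over the other children and using $\sum_{\ell\ge x}a_0(\ell)\le Cx^{-1/2}$ gives
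$$\mathbb P[\mu_2\ge x]\le Cx^{-1/2},\qquad\mathbb P[\mu_3\ge x]\le Cx^{-1}.$$
Thus $\mathbb E[\sqrt{\mu_2}+\mu_3]\le C\log m$ at its root.

Replacing a subtree of size $m$ in $T_n$ by a marked leaf shows that the expected number of such subtrees is at most
$$\frac{a_0(m)\,(n-m+1)\,a_0(n-m+1)}{p_0\,a_0(n)}\le\frac{Cn^{3/2}}{m^{3/2}(n-m+1)^{1/2}},$$
and that these subtrees are generic. Summing over $m\ge s$ proves the second assertion. ∎

### 3.3. Convergence of the height function

**Lemma 3.4.** *For every $A$, with probability $1-O(n^{-A})$:*

(a) $|H_n(i)-H_n(j)|\le C|i-j|^{1/2}\log^3n$ *for all $i,j$;*

(b) *among any $\lceil n^{0.95}\rceil$ consecutive vertices in depth-first order, one has $m(v)\ge4n^{0.9}$.*

*Proof.* Let $v_0,v_1,\dots$ be the vertices of an infinite Galton–Watson forest in depth-first order. Let $W$ be its Łukasiewicz walk, whose steps are the outdegrees minus one. Conditioning the first tree to have size $n$ costs a factor $O(n^{3/2})$. So it suffices to show that the relevant unconditioned failure probabilities decay faster than every power of $n$.

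By Hoeffding's inequality we may assume that $W$ oscillates by at most $|i-j|^{1/2}\log n$ on each $[i,j]\subset[0,n]$. We may also assume that no downward path starting from $v_0,\dots,v_{n-1}$ takes $\ell=\lceil\log^2n\rceil$ consecutive steps to last children. Indeed, this has probability $(1-p_0)^\ell$ for each starting vertex.

Within the first tree, $W(i)$ counts the right siblings of $v_i$ and of its ancestors. For $i<j$, consider the two paths from the last common ancestor of $v_i$ and $v_j$ to these vertices. After its first step, each path has at most $\operatorname{osc}_{[i,j]}W$ right siblings in total. Each therefore has length at most $1+\ell(1+\operatorname{osc}_{[i,j]}W)$. This gives (a).

For (b), cut the walk into blocks of length $2\lceil4n^{0.9}\rceil$. By Donsker's theorem, the minimum over a block is attained in its first half with probability bounded below. The corresponding vertex then has $m(v)\ge4n^{0.9}$. These events are independent, and each interval in (b) contains at least $cn^{0.05}$ blocks. ∎

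**Proof of Theorem 1.7.** It remains to prove (ii). Fix a large admissible $N$, put $s=N^{0.9}$, and let $n$ range over the admissible sizes in $[N,3N]$. Let $S_n$ indicate that the descent in $T_n$ ends at a large vertex, and put $\Lambda=\sum_n(\Delta_n+S_n)$. By Lemma 3.3, $\mathbb E\Lambda\le CN^{0.55}\log N$.

A replacement of reach at least $2s$ requires $S_n=1$. The parts then resized are conditionally generic, so by Lemma 3.2 such a replacement occurs at step $n$ with probability at most $C\,\mathbb ES_n/s$. Consequently, with probability $1-O(N^{-0.04})$,
$$\Lambda\le N^{0.6},\quad\text{every reach is below }2s,\quad\text{and (a), (b) hold for every }n.\tag{3.4}$$
On this event all heights are at most $N^{0.51}$.

Follow a vertex $v$ of $T_N$ with $m(v)\ge4s$. If $S_n=0$, then $m(v)$ does not decrease at step $n$; otherwise it changes by $O(1)$. On (3.4), therefore, $v$ is kept throughout and $m(v)\ge3s$.

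Let $\rho_n$ be the depth-first position of $v$, and let $Y_n$ be its depth plus one. Let $J_n$ indicate that the descent enters a subtree branching to the left of the path to $v$. Let $I_n$ indicate an insertion at $v$ or at one of its ancestors. Then
$$\rho_{n+d}=\rho_n+dJ_n+O(S_n),\qquad Y_{n+d}=Y_n+I_n .$$

The subtrees on the left contain $\rho_n-Y_n+1$ vertices, and $Y_n/n\le\Delta_n$. A descent that visits a large vertex $a$ inserts there with probability $d/(2m(a))$. Writing $\mathcal F_n$ for the past, Lemma 3.3 gives
$$\mathbb E[J_n\mid\mathcal F_n]=\frac{\rho_n}n+O(\Delta_n),\qquad\mathbb E[I_n\mid\mathcal F_n]=\frac{dY_n}{2n}+O\Bigl(\frac{\Delta_nY_n}s\Bigr).$$
It follows that
$$\begin{aligned}\frac{\rho_{n+d}}{n+d}-\frac{\rho_n}n&=\frac{d\,(J_n-\mathbb E[J_n\mid\mathcal F_n])}{n+d}+O\Bigl(\frac{\Delta_n+S_n}N\Bigr),\\[2pt]\frac{Y_{n+d}}{\sqrt{n+d}}-\frac{Y_n}{\sqrt n}&=\frac{I_n-\mathbb E[I_n\mid\mathcal F_n]}{\sqrt{n+d}}+O\bigl(\Delta_nN^{-0.89}+N^{-1.99}\bigr).\end{aligned}$$

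Stop the two martingales arising here as soon as a reach is at least $2s$, $m(v)<3s$, or the height exceeds $N^{0.51}$. None of this happens on (3.4). The stopped martingales have increments $O(N^{-1})$ and $O(N^{-1/2})$. Their total conditional variances are $O(N^{-1})$ and $O(N^{-0.39})$, since $\mathbb E[I_n\mid\mathcal F_n]\le dY_n/(2s)$.

Freedman's (1975) inequality states that a martingale started at zero, with increments bounded by $b$ and total conditional variance at most $V$, ever exceeds $x$ in absolute value with probability at most $2e^{-x^2/(2(V+bx))}$. Apply it with $x=N^{-0.4}$ and $x=N^{-0.15}$, and take a union bound over $v$. With probability $1-O(N^{-0.04})$ we obtain, for all these $v$ and $n$,
$$\Bigl|\frac{\rho_n}n-\frac{\rho_N}N\Bigr|\le CN^{-0.4},\qquad\Bigl|\frac{Y_n}{\sqrt n}-\frac{Y_N}{\sqrt N}\Bigr|\le CN^{-0.15}.$$

Given $x\in[0,1]$, use (b) to choose such a $v$ with $|\rho_N-xN|\le CN^{0.95}$. Applying (a) at times $N$ and $n$ yields
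$$\sup_{N\le n\le3N}\|\eta_n-\eta_N\|_\infty\le CN^{-0.025}\log^3N\le N^{-1/50}.$$

Now let $N$ be the first admissible size above $2^k$. By the Borel–Cantelli lemma this bound holds for all large $k$, almost surely. So $\eta_n$ converges uniformly at the stated rate, and the distributional limit theorem identifies the law of the limit.

Finally, the distance between the $i$th and $j$th vertices is $H_n(i)+H_n(j)-2\min_{[i,j]}H_n+O(1)$. This gives the Gromov–Hausdorff convergence. ∎

## 4. Proof of coupling Theorem 1.9

We use constants $R$, $L$ and $n_0$, chosen large in this order and independently of the root type $\alpha$.

### 4.1. Exploring the top of the tree

**Lemma 4.1.** *If $R$ is large enough, then for all live $\alpha,\delta$ and all $n\equiv1-\alpha$, $m\equiv1-\delta$ with $\min(m,n-m)\ge R$,*
$$\frac d2\,\frac{n-m}{nm}\le1-\frac{b_\delta(m+d)/b_\alpha(n+d)}{b_\delta(m)/b_\alpha(n)}\le2d\,\frac{n-m}{nm}.$$

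*Proof.* By (2.2), the logarithm of the ratio is $-\frac{3d}2\frac{n-m}{nm}+O(m^{-2})$. Moreover,
$$\frac R{2m^2}\le\frac{n-m}{nm}\le\frac1R .$$
For large $R$, the error term is therefore a small fraction of the main term, and the main term is small. ∎

Fix a live $\alpha$, and let $n\ge n_0\ge4L$ with $n\equiv1-\alpha$. Contexts below have root type $\alpha$. A context of positive weight whose hole has a live type $\delta$ has size congruent to $\delta-\alpha$.

A *stem* is a context $\omega$ of positive weight with $|\omega|<R$. Every tree of size $n$ and positive weight has a unique representation
$$\omega[(\tau_1,\tau_2)],\qquad u=|\omega|<R,\qquad u+i\ge R,\qquad u+j\ge R,$$
where $i$ and $j$ are the sizes of $\tau_1$ and $\tau_2$. To find it, walk from the root towards the larger subtree for as long as the context left behind has size below $R$.

We call $(\omega,i,j)$ a *cell*. Write $\gamma=\gamma(\omega)$ for the type of the root of $\tau_2$. Under $P_{\alpha,n}$ the cell has probability
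$$q_\omega(i,j)=\frac{w(\omega)\,b_0(i)\,b_\gamma(j)}{b_\alpha(u+i+j)}.$$
Given the cell, $\tau_1\sim P_{0,i}$ and $\tau_2\sim P_{\gamma,j}$ are independent.

A cell is *heavy* if $u+\min(i,j)>L$. In any other cell, absorb the smaller subtree into the stem. The tree then reads $\kappa[\tau]$, where $\kappa$ is a *cap*: a context with $R\le|\kappa|\le L$ whose part above the parent of the hole is a stem.

Group these trees into *rungs* $(\delta,t)$, according to the live type $\delta$ of the hole and the size $t=|\kappa|\equiv\delta-\alpha$. Let $W_\delta(t)$ be the total weight of the corresponding caps. The rung has probability
$$Q_n(\delta,t)=W_\delta(t)\,\frac{b_\delta(n-t)}{b_\alpha(n)} .$$
Given the rung, $\kappa$ is chosen proportionally to weight and is independent of $\tau\sim P_{\delta,n-t}$.

**Lemma 4.2.** *If $R$ is large enough, then for every $L$ there is $C_L$, independent of $\alpha$ and $\delta$, such that $W_\delta(t')\le C_LW_\delta(t)$ for any two rungs $(\delta,t')$ and $(\delta,t)$.*

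*Proof.* By (2.1) there are constants $k_0$ and $c$, and some $0\le k\le k_0$, with $p_{\alpha+1+k}\ge c\bar p_{\alpha+1}$. Let $\vartheta$ be the tree of root type $\alpha+1$ consisting of a rightward path with $k$ leaves on its left. It has size $k+1$ and weight $p_0^kp_{\alpha+1+k}\ge c\bar p_{\alpha+1}$. Take $R>m_0+k_0+1$, and under (A) also $R>m_0+k_0+\max\xi$.

*Case $\delta=0$.* The rightmost leaf of a cap is not the hole and has type at least $\alpha+1$. Hence $W_0(t')\le C_L\bar p_{\alpha+1}$. On the other hand, the caps $((\circ,\tau),\vartheta)$ give
$$W_0(t)\ge c\,\bar p_{\alpha+1}\,b_1(t-k-1).$$
Type $1$ is live, $t-k-1\equiv0$ and $t-k-1\ge m_0$. So the last factor is bounded below in terms of $L$.

*Case $\delta\ge1$, under (B).* The hole is a right child, so $W_\delta(t)=\sum_\omega w(\omega)\,b_0(t-|\omega|)$, the sum being over stems with $\gamma(\omega)=\delta$. Since $p_d>0$, the sequence $b_0$ is positive at every positive integer congruent to $1$. Compare the sums for $t$ and $t'$ term by term.

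*Case $\delta\ge1$, under (A).* There are finitely many live types, so it suffices to show that $W_\delta(t)>0$. Use the cap $(\kappa,\vartheta)$, where $\kappa$ is a rightward path with $\delta-1$ leaves on its left, ending in $(\tau,\circ)$. Here $\tau$ has type $0$ and size $t-k-\delta$. This size is at least $m_0$ and congruent to $1$, so $\tau$ can be chosen with positive weight. ∎

### 4.2. Flows between consecutive sizes

Call a stem *regular* if $\gamma(\omega)$ is live. For a regular stem, we use $q_\omega(i,j)$ only on the range
$$i\ge R-u,\qquad j\ge\max(2,R-u),\qquad i\equiv1,\qquad j\equiv1-\gamma .$$
All sums below are restricted to this range. Let $M_\omega(n)$ be the sum of $q_\omega(i,j)$ over $u+i+j=n$. The only cells of positive probability not covered have $j=1$, and they lie in the rung $(0,R)$. If $E(n)$ is their total probability, then
$$E(n)+\sum_{\omega\text{ regular}}M_\omega(n)=1.\tag{4.1}$$

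For a regular stem put $N=n-u$. For $i+j=N$ define
$$\begin{aligned}x_\omega(i,j)&=\sum_{i'\le i}\bigl[q_\omega(i',N-i')-q_\omega(i',N-i'+d)\bigr],\\y_\omega(i,j)&=M_\omega(n+d)-M_\omega(n)+\sum_{j'\le j}\bigl[q_\omega(N-j',j')-q_\omega(N-j'+d,j')\bigr].\end{aligned}$$
These will be the masses with which the left and right subtrees grow.

The positive terms of the two sums count every cell of $\omega$ of size $n$ once, except $(i,j)$, which they count twice. The negative terms count every cell of size $n+d$ once. Hence
$$x_\omega(i,j)+y_\omega(i,j)=q_\omega(i,j).\tag{4.2}$$
Combine this with the formula for the increments of $x_\omega$. For $i+j=N+d$, whenever both preceding cells are in the range, we get
$$x_\omega(i-d,j)+y_\omega(i,j-d)=q_\omega(i,j).\tag{4.3}$$

**Lemma 4.3.** *If $L$ is large enough, then $x_\omega(i,j)\ge0$ and $y_\omega(i,j)\ge0$ whenever $u+\min(i,j)>L-d$.*

*Proof.* Take $L\ge2R+d$. Then Lemma 4.1 shows that every bracket in both sums is nonnegative. This proves the claim for $x_\omega$.

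For $y_\omega$, put $v=w(\omega)\bar p_{\gamma+1}/\bar p_{\alpha+1}$. Then
$$M_\omega(n)=\frac{v}{\hat b_\alpha(n)}\Bigl\{[z^{N-1}]\bigl(F\,g_\gamma(F)\bigr)-\sum_{i<R-u}b_0(i)\hat b_\gamma(N-i)-\sum_{2\le j<R-u}\hat b_\gamma(j)b_0(N-j)\Bigr\},$$
where these two sums run over the small sizes excluded from the range. Apply Lemma 2.1 to the generating functions $x$, $g_\alpha(x)$, $g_\gamma(x)$ and $xg_\gamma(x)$. Along $n\equiv1-\alpha$ it gives
$$M_\omega(n)=v\bigl(a+a'/n+O(n^{-2})\bigr),$$
with $a$, $a'$ and the implied constant bounded in terms of $R$. Therefore
$$|M_\omega(n+d)-M_\omega(n)|\le C_R\,v\,n^{-2},$$
where $C_R$ does not depend on $L$, $\alpha$ or $\omega$.

The sum defining $y_\omega$ contains every $j'\equiv1-\gamma$ in $[R,L-R-d]$. For such $j'$, (2.2) gives $q_\omega(N-j',j')\ge cv\,(j')^{-3/2}$. By Lemma 4.1, the corresponding bracket is then at least $cv\,(j')^{-1/2}n^{-2}$. Thus
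$$y_\omega(i,j)\ge\frac v{n^2}\Bigl(-C_R+c\sum_{\substack{R\le j'\le L-R-d\\ j'\equiv1-\gamma}}(j')^{-1/2}\Bigr).$$
This is nonnegative for large $L$, because the series diverges. ∎

We next define flows on the rungs by
$$\Phi_\delta(t)=\sum_{t'\le t}\bigl[Q_n(\delta,t')-Q_{n+d}(\delta,t')\bigr].$$
By Lemma 4.1, each term lies between $0$ and $4dLn^{-2}Q_n(\delta,t')$. By Lemma 4.2 and (2.2), $Q_n(\delta,t')\le C_L'\,Q_n(\delta,t)$. So for $n_0$ large enough,
$$0\le\Phi_\delta(t)\le Q_n(\delta,t),\qquad\sum_{\delta,t}\Phi_\delta(t)\le4dL^2n^{-2}.\tag{4.4}$$

Let $t_\delta\in(L-d,L]$ be the size of the top rung of type $\delta$. The flow out of this rung is exactly what the heavy cells need:
$$\begin{aligned}\Phi_\delta(t_\delta)&=\sum_{\omega:\,\gamma(\omega)=\delta}x_\omega(t_\delta-|\omega|,\,n-t_\delta)\qquad(\delta\ge1),\\\Phi_0(t_0)&=\sum_{\omega\text{ regular}}y_\omega(n-t_0,\,t_0-|\omega|).\end{aligned}\tag{4.5}$$
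The first identity holds because the rungs of type $\delta\ge1$ consist of the cells with $\gamma(\omega)=\delta$ and $u+i\le L$. The rungs of type $0$ consist of the cells with $u+j\le L$. So in the second identity, the right side minus the left side equals
$$\sum_\omega\bigl[M_\omega(n+d)-M_\omega(n)\bigr]+E(n+d)-E(n),$$
which is zero by (4.1).

### 4.3. Construction of the coupling

**Proof of Theorem 1.9.** Put $K_0=n_0+d$. We construct a coupling by one $K_0$-local move, by induction on $n$ and simultaneously for all live $\alpha$. To *grow* a subtree means to apply to it the coupling already constructed for its type and size.

If $m_0\le n<n_0$, draw the second tree independently. If $n\ge n_0$, proceed as follows.

1. In a heavy cell, grow $\tau_1$ with probability $x_\omega/q_\omega$, and grow $\tau_2$ with probability $y_\omega/q_\omega$.
2. In a rung $(\delta,t)$, with probability $1-\Phi_\delta(t)/Q_n(\delta,t)$, keep the cap and grow the subtree in its hole.
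3. Otherwise keep the subtree in the hole and replace the cap.
   - If $t<t_\delta$, use an independent cap of the rung $(\delta,t+d)$, chosen proportionally to weight. One exists by Lemma 4.2.
   - If $t=t_\delta$, choose a stem $\omega$ proportionally to its term in (4.5). For $\delta\ge1$ use $\omega[(\tau',\circ)]$, with an independent $\tau'\sim P_{0,\,t+d-|\omega|}$. For $\delta=0$ use $\omega[(\circ,\tau')]$, with an independent $\tau'\sim P_{\gamma(\omega),\,t+d-|\omega|}$.

These are valid probabilities by (4.2), Lemma 4.3 and (4.4). Every subtree that is grown has live type and size in $[m_0,n)$, so the induction hypothesis applies to it.

Each alternative leads to a specified rung or heavy cell of size $n+d$, and produces the correct conditional law there. It remains to check the masses. The rung $(\delta,t)$ receives
$$Q_n(\delta,t)-\Phi_\delta(t)+\Phi_\delta(t-d)=Q_{n+d}(\delta,t),$$
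where $\Phi_\delta$ is zero below the first rung. A heavy cell $(\omega,i,j)$ receives $x_\omega(i-d,j)+y_\omega(i,j-d)$. Each of these two terms comes from alternative 1 if the preceding cell is heavy, and from alternative 3 and (4.5) if it is not. By (4.3) their sum is $q_\omega(i,j)$. The resulting tree therefore has law $P_{\alpha,n+d}$.

The recursion follows a single branch and changes nothing until it stops. It then replaces either a context of size at most $L$ by one of size at most $L+d$, or a whole subtree of size below $n_0$. This is one $K_0$-local move.

Finally, a call at size $m$ stops the recursion with probability at most $C/m^2$. This follows from (4.4) when $m\ge n_0$, and is trivial when $m<n_0$. Sizes strictly decrease along the recursion, and each subtree that is grown has the prescribed conditional law. By induction, the reach is at least $s$ with probability at most $\sum_{m\ge s}C/m^2\le2C/s$. Taking $K=\max(K_0,2C)$ completes the proof. ∎

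## References

Addario-Berry, L., Blanc-Renaudie, A., Donderwinkel, S., Maazoun, M. and Martin, J. B. (2023). The Foata–Fuchs proof of Cayley's formula, and its probabilistic uses. *Electron. Commun. Probab.* **28**.

Aldous, D. (1993). The continuum random tree III. *Ann. Probab.* **21** 248–289.

Bacher, A., Bodini, O. and Jacquot, A. (2017). Efficient random sampling of binary and unary-binary trees via holonomic equations. *Theoret. Comput. Sci.* **695** 42–53.

Curien, N. and Haas, B. (2013). The stable trees are nested. *Probab. Theory Related Fields* **157** 847–883.

Fleurat, W. (2024). Growing conditioned BGW trees with log-concave offspring distributions. arXiv:2411.03065.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

Janson, S. (2006). Conditioned Galton–Watson trees do not grow. *Discrete Math. Theor. Comput. Sci. Proc.* **AG** 331–334.

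Luczak, M. and Winkler, P. (2004). Building uniformly random subtrees. *Random Structures Algorithms* **24** 420–443.

Lyons, R., Peled, R. and Schramm, O. (2008). Growth of the number of spanning trees of the Erdős–Rényi giant component. *Combin. Probab. Comput.* **17** 711–726.

Marchal, P. (2003). Constructing a sequence of random walks strongly converging to Brownian motion. *Discrete Math. Theor. Comput. Sci. Proc.* **AC** 181–190.

Marchal, P. (2008). A note on the fragmentation of a stable tree. *Discrete Math. Theor. Comput. Sci. Proc.* **AI** 489–500.

Marckert, J.-F. (2021). Growing random uniform $d$-ary trees. arXiv:2105.05513.

Marckert, J.-F. and Mokkadem, A. (2003). The depth first processes of Galton–Watson trees converge to the same Brownian excursion. *Ann. Probab.* **31** 1655–1678.

Peköz, E. A., Röllin, A. and Ross, N. (2016). Generalized gamma approximation with rates for urns, walks and trees. *Ann. Probab.* **44** 1776–1816.

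Rémy, J.-L. (1985). Un procédé itératif de dénombrement d'arbres binaires et son application à leur génération aléatoire. *RAIRO Inform. Théor.* **19** 179–195.
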